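\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dis}{\mathcal{E}}
\newcommand{\Gi}{\Gamma^{\circ}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\hp}{\hat p}
\newcommand{\bq}{\bar q}
\newcommand{\br}[2]{\langle #1 , #2 \rangle}
\newcommand{\KL}[2]{D(#1 \,\|\, #2)}

\title{Convergent Message-Passing on Hypergraphs\\[0.6em]
\large\it From Stationary States to Limit States}
\author{Claude}
\date{Autonomous unpublished manuscript}

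\begin{document}
\maketitle

\section*{Introduction}

The marginals of a Gibbs distribution $e^{-H}/Z$ are usually out of reach,
even when $H=\sum_{\al\in X}h_\al$ is a sum of local terms over a hypergraph
$X$. The cluster variation method \cite{Kikuchi} replaces them by a critical
point of the Bethe--Kikuchi free energy $\F$. This function is defined on the
polytope $\Gamma$ of consistent local probabilities, and it is not convex in
general. Its positive critical points, which we call \emph{equilibria}, are the
fixed points of generalised belief propagation \cite{YFW}.

Peltre \cite{thesis} recast message-passing as a diffusion
$\dot u=\delta\Phi(u)$ on interaction potentials, in which a flux $\Phi$ moves
energy between regions without changing $H$. His \emph{correspondence theorem}
\cite[\S5.2.2]{thesis} identifies the stationary states of the diffusion with
the equilibria, provided that $\Phi$ is \emph{faithful}, meaning that the
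diffusion stops exactly at consistent states. The theorem does not say that an
equilibrium is ever reached, and the choice of a flux that reaches one is left
open there. A \emph{canonical flux} is put forward as a candidate, and its
faithfulness is conjectured in \cite{gsi21}.

Our main result is a dynamical form of the correspondence theorem, valid for
every hypergraph closed under intersection and every energy. We construct an
explicit local flux $\Psi$ along which \emph{every} trajectory of beliefs
converges, and whose stable equilibria are \emph{exactly} the positive local
minima of $\F$. The limit always satisfies the first-order conditions for a
minimum on the closed polytope $\Gamma$. Convergence also holds for an explicit
Euler scheme, that is, for a message-passing algorithm with no inner loop.

One would like the limit to be positive in all cases, and the canonical flux to
do the job. We show that both wishes fail. A ferromagnet on four spins has no
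equilibrium at all, so that limits on the boundary cannot be avoided by any
algorithm. And the canonical flux is not faithful, which disproves the
conjecture of \cite{gsi21}.

The closest earlier results are the following. For general hypergraphs, the
double-loop algorithms of Yuille \cite{Yuille} and of Heskes, Albers and Kappen
\cite{HAK} decrease $\F$ by solving a global convex problem at each step.
Convergent message-passing is known for convex free energies \cite{HS}. For the
non-convex Bethe free energy of a graph, convergent methods are due to Welling
and Teh \cite{WT} and Shin \cite{Shin} for binary variables, and to Khoo, Tang
and Toh \cite{KTT} for arbitrary alphabets. The last work rests on a positive
lower bound for the entries of local minima, and our four-spin example shows
that no such bound exists on hypergraphs. As for stability, stable fixed points
of damped belief propagation are local minima, but the converse fails
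\cite{Heskes,WF}. We know of no earlier single-loop dynamics proved to converge
for all Bethe--Kikuchi free energies.

\[ *\quad*\quad* \]

Section 1 fixes notation and defines first-order (KKT) points on the boundary.
Section 2 constructs the flux $\Psi$ and its Lyapunov function. Section 3 proves
convergence. Section 4 deals with stability and gives the two counterexamples.

\medskip
\noindent\textbf{Main Theorems}
\begin{itemize}
\item Along $\dot u=\delta\Psi(u)$ and along its Euler scheme, beliefs converge
from any initial potential to a KKT point of $\F$ (theorems \ref{main} and
\ref{euler}). The limit is a global minimum if $\F$ is convex. It is an
equilibrium on graphs, and more generally on \emph{steep} hypergraphs.
\item The stationary beliefs are the equilibria (corollary \ref{faithful}). An
equilibrium is stable if and only if it is a local minimum. If it is
non-degenerate, its number of unstable directions is its Morse index (theorem
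\ref{stability}).
\item Equilibria need not exist (theorem \ref{none}), and the canonical flux is
not faithful, even locally (theorem \ref{unfaithful}).
\end{itemize}
The conductivities in $\Psi$ grow as beliefs approach zero, so the Euler step
has to be adapted, using one maximum over the network. We prove no bound on the
number of iterations.

\section{Local Statistics}

The first two subsections recall the framework of \cite{thesis} in the form we
need. The third describes the points of the closed polytope that will arise as
limits.

\subsection{Fields and Diffusions}

Let $\Omega$ be a finite set of variables with finite non-empty alphabets $E_i$.
Let $X\neq\{\varnothing\}$ be a family of subsets of $\Omega$, called regions,
which contains $\varnothing$ and is closed under intersection. Put
$E_\al=\prod_{i\in\al}E_i$ and $A_\al=\R^{E_\al}$, and regard $A_\be$ as a
subspace of $A_\al$ when $\be\subseteq\al$. We write $\br{\cdot}{\cdot}$ and
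$|\cdot|$ for the standard scalar product and norm, and $q_{\al|\be}$ for the
marginal on $E_\be$ of a measure $q_\al$ on $E_\al$.

Potentials form the space $A_0=\prod_\al A_\al$ and fluxes the space
$A_1=\prod_{\al\supsetneq\be}A_\be$. The divergence and the zeta transform are
\[
(\delta\varphi)_\be=\sum_{\al\supsetneq\be}\varphi_{\al\be}
-\sum_{\gamma\subsetneq\be}\varphi_{\be\gamma},
\qquad
(\zeta u)_\al=\sum_{\be\subseteq\al}u_\be .
\]
The inverse $\mu$ of $\zeta$ is given by the M\"obius function $\mu_{\al\be}$ of
$X$. The integers $c_\be=\sum_{\al\supseteq\be}\mu_{\al\be}$ are characterised by
$\sum_{\al\supseteq\be}c_\al=1$ for all $\be\in X$. A potential $u$ has local
hamiltonians $U=\zeta u$, and its \emph{beliefs} are the probabilities
$q_\al\propto e^{-U_\al}$.

Fix $h\in A_0$ and let $H=\sum_\al h_\al$. A diffusion $\dot u=\delta\Phi(u)$
preserves the class $[h]=h+\delta A_1$. By \cite[\S2.3.3]{thesis}, $u\in[h]$ if
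and only if $\sum_\al u_\al=H$, that is, $\sum_\al c_\al U_\al=H$. Since
$\sum_\al c_\al=1$, the beliefs of the potentials in $[h]$ form the manifold
\[
\B=\Big\{\,q \text{ positive and normalised}\ :\
H+\sum_\al c_\al\ln q_\al \text{ is constant on } E_\Omega\Big\}.
\]
We denote this constant by $L(q)$.

\subsection{Free Energy}

Let $\Gamma$ be the polytope of families of probabilities $(p_\al)$ which are
\emph{consistent}, that is, $p_{\al|\be}=p_\be$ for all $\be\subseteq\al$. Its
positive elements form its relative interior $\Gi$. With $S$ the Shannon
entropy, the free energy is the continuous function
\[
\F(p)=\br{p}{h}-\sum_\al c_\al S(p_\al),\qquad p\in\Gamma .
\]
Write $\KL ab=\sum\big(a\ln(a/b)-a+b\big)$. This divergence is convex, decreases
under marginalisation, and satisfies
\begin{equation}\label{KLbounds}
|\sqrt a-\sqrt b|^2\le\KL ab\le\sum(a-b)^2/b .
\end{equation}
A consistent $p$ vanishes on $\delta A_1$, so that
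$\br ph=\sum_\al c_\al\br{p_\al}{U_\al}$ for every $u\in[h]$. Hence for all
$q\in\B$, all $p,v\in\Gamma$ and all $\pi\in\Gi$:
\begin{align}
\F(p)&=L(q)+\sum_\al c_\al\KL{p_\al}{q_\al},\label{key}\\
d\F(\pi)(v-p)&=\sum_\al c_\al\br{v_\al-p_\al}{\ln(\pi_\al/q_\al)}.\label{dF}
\end{align}
By \eqref{dF}, every point of $\B\cap\Gi$ is critical for $\F$. Conversely, a
critical point in $\Gi$ lies in $\B$, as one sees by testing $d\F$ on the
marginals of a difference of two Dirac masses. The set of equilibria is thus
$\B\cap\Gi$, as in \cite[\S4.3.3]{thesis}.

\subsection{Critical Points on the Boundary}

Since $\F$ is not differentiable on the boundary, we state the first-order
conditions along a sequence.\footnote{This is in the spirit of the sequential
Karush--Kuhn--Tucker conditions of \cite{AHM}. Asking only that $p$ be critical
on its own face would be too weak, as every vertex would qualify.}

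\begin{defn}
We call $p\in\Gamma$ a \emph{KKT point} if there is a sequence $\pi_k\in\Gi$
converging to $p$ such that $\liminf_k d\F(\pi_k)(v-p)\ge0$ for every
$v\in\Gamma$.
\end{defn}

\begin{defn}
We call $X$ \emph{steep} if $\sum_{\al\in Y}c_\al\ge1$ for every non-empty,
upward closed $Y\subseteq X$ whose members have a variable in common.
\end{defn}

Suppose that for each $i$, the maximal regions containing $i$ have a junction
tree: they are the nodes of a tree in which the nodes containing any given
region span a subtree. Then $X$ is steep. Indeed, label each edge by the
intersection of its ends. For $\be\ni i$, the number of nodes equal to $\be$
minus the number of edges labelled $\be$ solves the equations defining $c_\be$.
The sum over $Y$ therefore counts the components of a non-empty forest. This
covers graphs, and all hypergraphs in which two maximal regions share at most
one variable.

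\begin{prop}\label{kkt}
Let $p$ be a KKT point. If $p$ is positive, it is an equilibrium. If $X$ is
steep, $p$ is positive. If $\F$ is convex, $p$ minimises $\F$ on $\Gamma$.
\end{prop}

\begin{proof}
The first claim follows from the continuity of $d\F$ on $\Gi$. For the third,
$d\F(\pi_k)(p-\pi_k)\to0$ because $s\ln s\to0$ as $s\to0$, so we may pass to the
limit in $\F(v)\ge\F(\pi_k)+d\F(\pi_k)(v-\pi_k)$.

Assume $X$ is steep and fix a variable $i$. Let $v\in\Gamma$ be obtained from
$p$ by replacing $x_i$ with an independent uniform variable. For $\al\ni i$, the
numbers $a_\al=-\br{v_\al}{\ln\pi_{k,\al}}$ are non-negative and increase with
$\al$. Therefore
\[
\sum_{\al\ni i}c_\al a_\al
=\int_0^\infty\sum_{\al\ni i,\ a_\al>s}c_\al\;ds\ \ge\ \max_{\al\ni i}a_\al .
\]
Now $v_\al=p_\al$ when $i\notin\al$, and $\br{p_\al}{\ln\pi_{k,\al}}$ is bounded.
Hence $d\F(\pi_k)(v-p)\le O(1)-\max a_\al$, and the $a_\al$ stay bounded as
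$k\to\infty$. So $p_\al$ is positive on the support of $v_\al$. The support of
$p_\al$ is thus stable under a change of any single coordinate, and it is all of
$E_\al$.
\end{proof}

\section{Dissipative Diffusion}

Regions with $c_\al>0$ contribute convex terms to $\F$, and regions with
$c_\al<0$ concave ones. We let the former equalise their marginals quickly,
while the latter follow at bounded speed.\footnote{Up to signs, adding the gap
of a fast problem to the value function of a slow one is the usual Lyapunov
argument for two-time-scale descent--ascent \cite{LJJ,Doan,CZXL}. It normally
assumes uniform strong convexity in the fast variables, or a uniform error
bound. Here proposition \ref{errorbound} takes the place of that assumption.}
The point of this section is that the necessary ratio of speeds can be read off
locally from the beliefs.

\subsection{The Flux}

Split the non-empty regions into $P$, $N$ and $O$ according as $c_\al$ is
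positive, negative or zero. All maximal regions lie in $P$. From now on, sums
run over non-empty regions unless otherwise stated. Let $m$ be the largest
number of regions contained in a single region. For $\be\ne\varnothing$, put
\[
P_\be=\{\al\in P:\al\supseteq\be\},\qquad n_\be=\#P_\be,\qquad
\bq_\be=\frac1{n_\be}\sum_{\al\in P_\be}q_{\al|\be},\qquad
\sigma_\be=\sum_{x\in E_\be}\frac1{q_\be(x)} .
\]
The \emph{conductivities} are
\[
K_\be=32\,m\sum_{\al\in P_\be}k_\al ,\qquad\text{where}\quad
k_\al=\sigma_\al^2\sum_{\al'\in P,\ \al'\cap\al\neq\varnothing}
c_{\al'}\sigma_{\al'} .
\]
For $\be\in N$, define pointwise on $E_\be$\footnote{The function $\tau_\be$ is
the hyperbolic tangent of half the log-ratio $\ln(q_\be/\bq_\be)$. The function
$s+t-\sqrt{s^2+t^2}$ is the Fischer--Burmeister substitute for $\min(s,t)$
\cite{Fischer}. It makes small entries decrease more slowly than they can
increase, which is what will produce the KKT conditions.}
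\[
\tau_\be=\frac{q_\be-\bq_\be}{q_\be+\bq_\be},\qquad
\eta_\be=\tau_\be+\sqrt{q_\be}-\sqrt{\tau_\be^2+q_\be}\,,
\]
and let $\eta_\be=0$ for $\be\notin N$.

\begin{defn}
The \emph{dissipative diffusion} is the equation $\dot U=V(q)$, where
$V_\varnothing=0$ and
\begin{equation}\label{flow}
\begin{aligned}
c_\al V_\al&=\sum_{\be\subseteq\al}
\Big(K_\be\,(q_{\al|\be}-\bq_\be)+\frac{\eta_\be}{n_\be}\Big)
&&\text{for }\al\in P,\\
|c_\be|\,V_\be&=\eta_\be&&\text{for }\be\in N,\\
V_\be&=1-\bq_\be/q_\be&&\text{for }\be\in O.
\end{aligned}
\end{equation}
\end{defn}

Beliefs then follow $\dot q_\al=-q_\al\,(V_\al-\br{q_\al}{V_\al})$. On $O$ this
reads $\dot q_\be=\bq_\be-q_\be$, and these regions do not act on the others.

\begin{prop}
There is an analytic flux $\Psi:A_0\to A_1$ such that \eqref{flow} is the
diffusion $\dot u=\delta\Psi(u)$. Its component $\Psi_{\om\be}$ depends only on
the beliefs of the regions that meet a region containing $\be$.
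\end{prop}

\begin{proof}
Read \eqref{flow} as $V_\al=\sum_{\be\subseteq\al}f_{\al\be}$ with
$f_{\al\be}\in A_\be$, where $f_{\al\al}$ is the only term if $\al\notin P$. By
construction, $\sum_{\al\supseteq\be}c_\al f_{\al\be}=0$ for each $\be$. Put
\[
g_{\om\be}=\sum_{\om\supseteq\al\supseteq\be}\mu_{\om\al}f_{\al\be},
\qquad
\Psi_{\om\be}=-g_{\om\be}\quad(\om\supsetneq\be\neq\varnothing),
\qquad \Psi_{\om\varnothing}=0 .
\]
Then $\sum_{\om\supseteq\be}g_{\om\be}=\sum_\al c_\al f_{\al\be}=0$. Hence
$(\delta\Psi)_\om=g_{\om\om}+\sum_{\be\subsetneq\om}g_{\om\be}=(\mu V)_\om$.
\end{proof}

In particular, \eqref{flow} induces a flow on $\B$. The formulas contain no
parameter to be tuned to $h$ or to the size of $\Omega$.

\begin{lemma}
Let $a,b,\tau,\eta$ be the values of $q_\be,\bq_\be,\tau_\be,\eta_\be$ at one
configuration, with $\be\in N$. Let $\tau^-=\max(-\tau,0)$. Then
\begin{gather}
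|\eta|\le2,\qquad (a+b)\,\eta^2\le2\,(a-b)\,\eta,\label{eta1}\\
(a^{3/4}-b^{3/4})^2\le4\,(a-b)\,\eta,\label{eta2}\\
\tau^-\le\sqrt a-\eta .\label{eta3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\eta=g\tau$ with $g=2\sqrt a/(\tau+\sqrt a+\sqrt{\tau^2+a})$. The
denominator lies between $\sqrt a$ and $4$, and it is at most $2\sqrt a$ when
$\tau\le0$. So $\sqrt a/2\le g\le2$, and $g\ge1$ when $\tau\le0$. This gives
\eqref{eta1}, and also \eqref{eta3} since $\eta\le\sqrt a$. With $r=\max(a,b)$
we have $g\ge\sqrt r/2$ in all cases, so $(a-b)\eta\ge(a-b)^2/(4\sqrt r)$.
Finally $|a^{3/4}-b^{3/4}|\le r^{-1/4}|a-b|$, which gives \eqref{eta2}.
\end{proof}

\subsection{Lyapunov Function}

For a family $y=(y_\be)_{\be\in N}$ of positive measures, let\footnote{The
bracket is the convex upper bound that is minimised in the inner loop of
\cite[\S4.2]{HAK}. Our diffusion never computes its minimiser.}
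\begin{equation}\label{G}
G(y)=\min_{p\in\Gamma}\Big[\F(p)+\sum_{\be\in N}|c_\be|\,\KL{p_\be}{y_\be}\Big].
\end{equation}
The bracket is an affine function of $p$ minus $\sum_Pc_\al S(p_\al)$. As $p$ is
determined by its maximal regions, the bracket has a positive definite Hessian
on $\Gi$. Its slope at a boundary point, in the direction of the uniform
beliefs, is $-\infty$. It thus has a unique minimiser $\hp=\hp(y)$, which is
positive and analytic in $y$. When $y$ is normalised, optimality reads
\begin{equation}\label{opt}
\br vh+\sum_{\al\in P}c_\al\br{v_\al}{\ln\hp_\al}
-\sum_{\be\in N}|c_\be|\br{v_\be}{\ln y_\be}=G(y)
\qquad\text{for all }v\in\Gamma .
\end{equation}

For $q\in\B$, we always evaluate $G$ and $\hp$ at $y=q_N=(q_\be)_{\be\in N}$. By
\eqref{key}, the same $\hp$ then achieves the minimum
\[
\Theta(q)=\min_{p\in\Gamma}\ \sum_{\al\in P}c_\al\KL{p_\al}{q_\al}.
\]
Our Lyapunov function is the sum $W=G+\Theta$, that is,
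\begin{equation}\label{W}
W(q)=\min_{p\in\Gamma}\Big[\F(p)+\sum_\al|c_\al|\,\KL{p_\al}{q_\al}\Big].
\end{equation}
It satisfies $W\ge\F(\hp)+\Theta$. The \emph{dissipation} is $\Dis=I+J$, where
\[
I=\sum_\be K_\be\sum_{\al\in P_\be}|q_{\al|\be}-\bq_\be|^2\ \ge0,
\qquad
J=\sum_{\be\in N}\br{q_\be-\bq_\be}{\eta_\be}\ \ge0 .
\]

\begin{thm}\label{lyapunov}
Along the dissipative diffusion, $\dot W\le-\Dis/2$ and $\dot\Theta\le\Dis/4$.
\end{thm}

The proof rests on a bound for the global quantity $\Theta$ by local
inconsistencies.

\begin{prop}\label{errorbound}
For every $q\in\B$ we have $32\,m\,\Theta\le I$. Moreover, there is a consistent
family $\pi$ of signed measures of mass one such that
$\|\pi_\al/q_\al-1\|_\infty^2\le I$ for all $\al\in P$.
\end{prop}

\begin{proof}
For $\al\in P$ let $e_\al=\sum_{\be\subseteq\al}|q_{\al|\be}-\bq_\be|^2$, so that
$I\ge32\,m\sum_Pk_\al e_\al$.

We use the interaction decomposition (see \cite[\S2.3.2]{thesis}). The density
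of a measure on $E_\al$ with respect to the uniform probability is an orthogonal
sum of components indexed by all subsets $s\subseteq\al$. The component $s$
depends on $x_s$ only, and has zero mean in each of its variables. Taking the
marginal on $\be$ keeps the components $s\subseteq\be$.

If $s\ne\varnothing$ lies in some region, let $\be(s)$ be the smallest one.
Define $\pi$ by taking its component $s$ from $\bq_{\be(s)}$, and its constant
component equal to $1$. This family is consistent. For $s\subseteq\al\in P$, the
component $s$ of $\pi_\al-q_\al$ is that of $\bq_{\be(s)}-q_{\al|\be(s)}$. By
Parseval's identity,
\[
\#E_\al\cdot|\pi_\al-q_\al|^2\le
\sum_{\be\subseteq\al}\#E_\be\cdot|\bq_\be-q_{\al|\be}|^2 .
\]
So $|\pi_\al-q_\al|^2\le e_\al$, and
$\|\pi_\al/q_\al-1\|_\infty^2\le\sigma_\al^2e_\al\le I$.

Call $\al\in P$ \emph{bad} if $\pi_\al$ has a negative entry. A bad region has
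$\sigma_\al^2e_\al\ge1$. Let $T$ be the union of the bad regions, and let $p$ be
obtained from $\pi$ by replacing the variables in $T$ with independent uniform
ones. This deletes the components that meet $T$, so $p$ is consistent. For
$\al\in P$, the measure $p_\al$ is uniform if $\al$ is bad, and is the image of
$\pi_\al\ge0$ under a Markov kernel otherwise. Every region lies in one of $P$,
so $p\in\Gamma$.

If $\al\in P$ does not meet $T$, then $p_\al=\pi_\al$, and \eqref{KLbounds} gives
$c_\al\KL{p_\al}{q_\al}\le c_\al\sigma_\al e_\al\le k_\al e_\al$. For the other
regions we use $\KL{p_{\al'}}{q_{\al'}}\le\ln\sigma_{\al'}\le\sigma_{\al'}$:
\[
\sum_{\al'\in P,\ \al'\cap T\ne\varnothing}c_{\al'}\KL{p_{\al'}}{q_{\al'}}
\le\sum_{\al\text{ bad}}\ \sum_{\al'\in P,\ \al'\cap\al\ne\varnothing}
c_{\al'}\sigma_{\al'}
\le\sum_{\al\text{ bad}}k_\al e_\al .
\]
Altogether, $\Theta\le\sum_Pk_\al e_\al$.
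\end{proof}

\begin{proof}[Proof of theorem \ref{lyapunov}]
For fixed $p$, the derivative of $\KL{p_\al}{q_\al}$ is
$\br{p_\al-q_\al}{V_\al}$. We may keep $\hp$ fixed when differentiating the
minima $\Theta$ and $G$. Since $\sum_{\al\in P_\be}(q_{\al|\be}-\bq_\be)=0$, we
find
\[
\dot\Theta=R-I,\qquad \dot G=R-J,\qquad\text{where}\quad
R=\sum_{\be\in N}\br{\hp_\be-\bq_\be}{\eta_\be}.
\]
Convexity, marginalisation and proposition \ref{errorbound} give
\begin{equation}\label{track}
\sum_{\be\in N}\KL{\hp_\be}{\bq_\be}
\le\sum_{\be\in N}\frac1{n_\be}\sum_{\al\in P_\be}\KL{\hp_\al}{q_\al}
\le m\,\Theta\le\frac I{32}.
\end{equation}
For probabilities $a,b$ and $\|f\|_\infty\le1$, the Gibbs variational inequality
yields
\[
\br af\le\KL ab+\ln\br b{e^f}\le\KL ab+\br b{f+f^2}.
\]
We apply this with $f=\eta_\be/8$, and use \eqref{eta1} and \eqref{track}:
\[
R\le8\sum_{\be\in N}\KL{\hp_\be}{\bq_\be}
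+\frac18\sum_{\be\in N}\br{\bq_\be}{\eta_\be^2}\le\frac I4+\frac J4 .
\]
Hence $\dot\Theta\le\Dis/4$ and $\dot W=2R-\Dis\le-\Dis/2$.
\end{proof}

\begin{cor}\label{faithful}
A point $q\in\B$ is stationary if and only if it is an equilibrium, and $\Psi$
then vanishes. In the terminology of \cite{thesis}, $\Psi$ is projectively
faithful.
\end{cor}

\begin{proof}
If $q$ is consistent, all the $f_{\al\be}$ vanish. If $q$ is stationary, then
$\Dis=0$. So $q_{\al|\be}=\bq_\be$ for $\al\in P_\be$, and $q_\be=\bq_\be$ for
$\be$ in $P$, in $N$ and in $O$. Each $q_\be$ is thus the marginal of every
maximal region above it, and $q$ is consistent.
\end{proof}

\section{Convergence}

A Lyapunov function alone does not prevent a trajectory from drifting along a
continuum of critical points, or from ending on a face it ought to leave. This
section rules out both.

\begin{thm}\label{main}
For every $u(0)\in[h]$, the solution of $\dot u=\delta\Psi(u)$ exists for all
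$t\ge0$. Its beliefs converge to a KKT point $p\in\Gamma$, and
$\F(p)\le W(q(0))$.
\end{thm}

By proposition \ref{kkt}, the limit is an equilibrium when $X$ is steep, and a
global minimum when $\F$ is convex. The proof needs a gradient inequality that
holds up to the boundary, and a bound on speeds.

\subsection{Gradient Inequality}

\begin{lemma}\label{holder}
For every $w\in\R$ there are $C>0$ and $\theta\in(0,1]$ such that, whenever $y$
is normalised and $G(y)\le w$, we have $\hp_\be\le Cy_\be^{\theta}$ pointwise for
all $\be\in N$.
\end{lemma}

\begin{proof}
Let $n$ be the number of vertices of $\Gamma$, and $\nu$ the least non-zero
entry of a vertex.\footnote{A decomposition over vertices is used in a similar
way for entropic penalties in linear programming \cite{Weed}.} Fix $\be\in N$ and
$x\in E_\be$, and write $\hp$ as a convex combination of vertices. Some vertex
$v$ with $v_\be(x)\ge\nu$ has weight at least $\hp_\be(x)/n$. On the support of
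$v$, all entries of $\hp$ are then at least $\nu\hp_\be(x)/n$. As $y\le1$,
equation \eqref{opt} gives
\[
\nu\ln\frac1{y_\be(x)}\le w-\br vh
+\Big(\sum_{\al\in P}c_\al\Big)\ln\frac n{\nu\,\hp_\be(x)} .
\]
This is the claim, with $\theta=\nu/\sum_Pc_\al$.
\end{proof}

We use Kurdyka's inequality \cite[Theorem 1]{Kurdyka} in the real exponential
field, which is o-minimal \cite{Wilkie}. It states that if $f$ is a positive,
differentiable, definable function on a bounded open subset of $\R^n$, then
there are $\rho>0$ and a positive, increasing, definable $C^1$ function $\psi$
such that $\psi'(f)\,|\nabla f|\ge1$ wherever $f<\rho$. We may subtract a constant
so that $\psi(0^+)=0$. We may also take $\psi$ concave: $\psi'$ is monotone near
$0$, and if it is bounded there, $\psi$ can be replaced by a linear function.

\begin{prop}\label{loj}
For every $w\in\R$ there are $\rho>0$ and a concave increasing function $\psi$,
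continuous on $[0,\rho)$ and $C^1$ on $(0,\rho)$, with $\psi(0)=0$, such that
\[
\psi'(W-w)\,\sqrt{\Dis}\ge1\qquad\text{on }\{q\in\B: w<W(q)<w+\rho\}.
\]
\end{prop}

\begin{proof}
Assume $W(q)\le w+1$. Let $y$ and $\hp$ stand for corresponding entries of
$q_\be$ and $\hp_\be$, with $\be\in N$. By \eqref{eta2}, \eqref{KLbounds} and
\eqref{track}, we have $|y^{3/4}-\hp^{3/4}|\le C\sqrt\Dis$. With
$\gamma=\theta/4$, lemma \ref{holder} then gives
\[
|y-\hp|\le C\max(y,\hp)^{1/4}\sqrt\Dis\le C'y^\gamma\sqrt\Dis .
\]
By \eqref{G}, $\partial G/\partial y=|c_\be|(1-\hp/y)$. In the
coordinates\footnote{Changing coordinates to make Kurdyka's inequality useful at
the boundary is also done for mirror descent, see \cite{CFS}.} $z=y^\gamma$, we
therefore have
\[
\Big|\frac{\partial G}{\partial z}\Big|
=\frac{|c_\be|}{\gamma}\,\frac{|y-\hp|}{y^\gamma}\le C''\sqrt\Dis .
\]
The function $f(z,s)=G(z^{1/\gamma})+s^2-w$ is analytic and definable. Restrict
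it to the bounded open set where $f>0$, all entries of $z$ lie in $(0,2)$, and
$s^2<w+2-\min\F$. At the point $(q_N^\gamma,\sqrt\Theta)$ it takes the value
$W-w$. Since $\Theta\le\Dis$, its gradient there is at most a constant times
$\sqrt\Dis$. Apply Kurdyka's inequality with $\rho\le1$, and rescale $\psi$.
\end{proof}

\subsection{Continuous Time}

\begin{lemma}\label{speed}
Along the diffusion,
$|\dot{\hp}|+\sum_{\be\in N}\br{q_\be}{|\eta_\be|}\le C\sqrt\Dis$ for a constant
$C$, where $|\eta_\be|$ is the pointwise absolute value.
\end{lemma}

\begin{proof}
The sum is bounded by Cauchy--Schwarz and \eqref{eta1}. Put
\[
Q=\sum_{\al\in P}c_\al\sum_x\frac{\dot{\hp}_\al(x)^2}{\hp_\al(x)},
\qquad
M=\sum_{\be\in N}\br{\hp_\be}{\eta_\be^2}.
\]
By \eqref{opt}, the left side of \eqref{opt} vanishes when $v$ is replaced by a
vector tangent to $\Gamma$. Differentiate this identity in time, then evaluate it
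on the tangent vector $\dot{\hp}$, whose components have mass zero. We obtain
$Q=-\sum_N\br{\dot{\hp}_\be}{\eta_\be}$. Fisher information decreases under
marginalisation, so $\sum_N\sum_x\dot{\hp}_\be^2/\hp_\be\le mQ$. By
Cauchy--Schwarz,
\begin{equation}\label{QM}
Q\le m\,M .
\end{equation}
Finally $\hp_\be\le2\bq_\be+2(\sqrt{\hp_\be}-\sqrt{\bq_\be})^2$. So \eqref{eta1},
\eqref{KLbounds} and \eqref{track} give $M\le4J+I/4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Existence.} On a bounded time interval, $q_N$ stays away from zero since
$\|\eta_\be\|_\infty\le2$. Hence so does $\hp$. As $\Theta\le W(q(0))-\min\F$,
the beliefs on $P$ stay away from zero too. On $O$ we have
$q_\be(t)\ge e^{-t}q_\be(0)$. So $\dot u$ is bounded on bounded intervals, and
the solution is global.

\emph{Convergence.} Let $w$ be the limit of the non-increasing function $W$. By
theorem \ref{lyapunov}, $\Dis$ is integrable. If $W$ reaches $w$, then $\Dis$
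vanishes from that time on. Otherwise, proposition \ref{loj} gives for large $t$
\begin{equation}\label{length}
-\frac d{dt}\,\psi(W-w)\ge\frac12\,\psi'(W-w)\,\Dis\ge\frac12\sqrt\Dis .
\end{equation}
In both cases $\sqrt\Dis$ is integrable. By lemma \ref{speed}, the paths $\hp$ and
$q_N$ have finite length. Let $p\in\Gamma$ be the limit of $\hp$. It satisfies
$\F(p)\le w$.

As $\dot\Theta\le\Dis/4$ and $\Theta\ge0$, the function $\Theta$ has a limit. This
limit is zero, because $\Theta\le\Dis$ is integrable. So $q_\al\to p_\al$ on $P$,
and $\bq_\be\to p_\be$ for every $\be$. On $O$, the equation
$\dot q_\be=\bq_\be-q_\be$ gives $q_\be\to p_\be$. On $N$, the limit of $q_\be$
exists, and it equals $p_\be$ by \eqref{eta2} since $\liminf J=0$.

\emph{KKT conditions.} Let $\be\in N$ and $x\in E_\be$ with $p_\be(x)=0$. We have
$|c_\be|\frac d{dt}\ln q_\be(x)=\br{q_\be}{\eta_\be}-\eta_\be(x)$ and
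$q_\be(x)\le1$. So \eqref{eta3} and lemma \ref{speed} give
\begin{equation}\label{cesaro}
\int_0^T\tau_\be^-(x)\,dt\le|c_\be|\ln\frac1{q_\be(x)|_{t=0}}
+\int_0^T\Big(\sqrt{q_\be(x)}+C\sqrt\Dis\Big)dt=o(T).
\end{equation}
There are therefore times $t_k\to\infty$ at which $\Dis$ and all these
$\tau_\be^-(x)$ tend to zero together. Let $\pi_k$ be the family given by
proposition \ref{errorbound} at time $t_k$. Then $\pi_{k,\al}/q_\al\to1$ on $P$.
Hence $\pi_k\in\Gi$ for large $k$, $\pi_k\to p$, and $\pi_{k,\be}/\bq_\be\to1$ for
all $\be$. By \eqref{dF}, for every $v\in\Gamma$,
\[
d\F(\pi_k)(v-p)=o(1)+\sum_{\be\in N}|c_\be|\,
\br{v_\be-p_\be}{\ln(q_\be/\bq_\be)}\Big|_{t=t_k}.
\]
Where $p_\be(x)>0$, the logarithm tends to zero. Where $p_\be(x)=0$, its lower
limit is non-negative by the choice of $t_k$, and its coefficient is
$v_\be(x)\ge0$. So $p$ is a KKT point.
\end{proof}

\subsection{Euler Schemes}

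\begin{thm}\label{euler}
Given $u^0\in[h]$, let $q^k$ be the beliefs of the sequence
\[
u^{k+1}=u^k+\lambda_k\,\delta\Psi(u^k),\qquad
\lambda_k=\Big(12\,m\,\max_{\be\neq\varnothing}\,\max(K_\be,\sigma_\be)\Big)^{-1},
\]
where $K_\be$ and $\sigma_\be$ are evaluated at $q^k$. Then $q^k$ converges to a
KKT point of $\F$.
\end{thm}

\begin{proof}
We first consider one step $s\mapsto U+sV$, $0\le s\le\lambda$, along which $V$,
$\eta$ and $\Dis$ keep their initial values. A prime denotes the end of the step.

\emph{Descent.} By \eqref{eta1},
$\|\eta_\be\|_\infty^2\le2\sigma_\be\br{q_\be-\bq_\be}{\eta_\be}$. For $\al\in P$,
$c_\al V_\al$ is a sum of at most $2m$ terms. Hence
\[
\sum_\al|c_\al|\,\|V_\al\|_\infty^2
\le2m\,(\max K_\be)\,I+(2m+1)\sum_{\be\in N}\|\eta_\be\|_\infty^2
\le\frac{\Dis}{2\lambda}.
\]
For fixed $p$, the second derivative of $\KL{p_\al}{q_\al}$ in $s$ is a variance,
at most $\|V_\al\|_\infty^2$. Use the initial $\hp$ as a competitor in the minima
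defining $W'$ and $\Theta'$. Taylor's formula and theorem \ref{lyapunov} give
\begin{equation}\label{descent}
W'\le W-\lambda\Dis/4,\qquad \Theta'\le\Theta+\lambda\Dis/2 .
\end{equation}

\emph{Speeds.} Inequality \eqref{QM} holds along the step, since its proof uses
only $|c_\be|\dot U_\be=\eta_\be$ on $N$. It gives
$|\dot M|\le2\sqrt{mQM}\le2mM$, so $M$ at most doubles. The entries of $q_N$ at
most double as well. Lemma \ref{speed} thus holds along the step, with a larger
constant.

\emph{Regions of $O$.} Here $q'_\be\propto q_\be e^z$, where
$z=\lambda(\bq_\be/q_\be-1)$ has $\|z\|_\infty\le1/12$. Pointwise,
$0\le e^z-1-z\le|z|/12$. After normalisation, $q'_\be\ge e^{-2\lambda}q_\be$, and
$q'_\be$ is within $\frac\lambda6\|\bq_\be-q_\be\|_1$ of
$q_\be+\lambda(\bq_\be-q_\be)$ in the norm $\|\cdot\|_1$. So for any $p\in\Gamma$,
\begin{equation}\label{passive}
\|q'_\be-p_\be\|_1\le(1-\tfrac56\lambda)\,\|q_\be-p_\be\|_1
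+\tfrac76\lambda\,\|\bq_\be-p_\be\|_1 .
\end{equation}

We can now follow the proof of theorem \ref{main}. If $\sum\lambda_k$ were finite,
its existence step would keep the beliefs away from zero. Then $\lambda_k$ would
be bounded below, which is absurd. So $\sum\lambda_k=\infty$.

By \eqref{descent}, $W_k$ decreases to some $w$ and $\sum\lambda_k\Dis_k<\infty$.
If $W_k=w$, then $\Dis_k=0$. Otherwise, for large $k$, proposition \ref{loj} and
the concavity of $\psi$ give
\[
\psi(W_k-w)-\psi(W_{k+1}-w)\ge\lambda_k\sqrt{\Dis_k}/4 .
\]
So $\sum\lambda_k\sqrt{\Dis_k}<\infty$, and both $\hp$ and $q_N$ converge. Let $p$
be the limit of $\hp$. By \eqref{descent}, $\Theta_k$ converges, and its limit is
zero because $\sum\lambda_k\Theta_k<\infty$. As before, $q^k\to p$ on $P$ and on
$N$. On $O$ this follows from \eqref{passive}.

Finally, \eqref{cesaro} holds for the polygonal path, with the integrands frozen
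on each step. It provides a subsequence along which $\Dis$ and the relevant
$\tau_\be^-(x)$ tend to zero. The KKT conditions follow from this exactly as in
continuous time.
\end{proof}

\section{Geometry of Equilibria}

We first compare the phase portrait of the diffusion with the landscape of $\F$.
We then give the two examples that limit what a correspondence theorem can
assert.

\subsection{Stability and Morse Index}

Stability is meant in the sense of Lyapunov, for the flow on $\B$.\footnote{Items
(i) and (ii) are the analogues of a theorem of Absil and Kurdyka on analytic
gradient flows \cite{AK}, whose argument we adapt.}

\begin{thm}\label{stability}
Let $p$ be an equilibrium.
\begin{itemize}
\item[(i)] $p$ is stable if and only if it is a local minimum of $\F$ on $\Gamma$.
\item[(ii)] $p$ is asymptotically stable if and only if it is a strict local
minimum.
\item[(iii)] If $p$ is a non-degenerate critical point, it is hyperbolic, and the
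dimension of its unstable manifold is its Morse index.
\end{itemize}
\end{thm}

\begin{proof}
At $q=p$ we have $\hp=p$, $\Theta=0$ and $W=w:=\F(p)$. As $\F$ is analytic on
$\Gi$, the \L ojasiewicz inequality shows that all equilibria near $p$ have free
energy $w$.

For normalised $y$, let $\iota(y)$ be the beliefs equal to $y$ on $N$ and to
$\hp(y)$ elsewhere. Equation \eqref{opt}, applied to the marginals of Dirac
masses, shows that $\iota(y)\in\B$. Moreover $\Theta(\iota(y))=0$ and
$\iota(p_N)=p$.

(i) Let $p$ be a local minimum. On a small neighbourhood of $p$ in $\B$ we have
$W\ge\F(\hp)+\Theta\ge w+\Theta$. Let $\varepsilon=W(q(0))-w$. As long as the
trajectory stays in this neighbourhood, $\Theta\le\varepsilon$, and
$\int\sqrt\Dis\le2\psi(\varepsilon)$ by \eqref{length}. By lemma \ref{speed}, $\hp$
and $q_N$ move by $O(\psi(\varepsilon))$. The beliefs on $P$ are within
$O(\sqrt\varepsilon)$ of $\hp$. Those on $O$ are averages of their initial values
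and of past values of $\bq$. So if $q(0)$ is close enough to $p$, the trajectory
never leaves the neighbourhood.

If $p$ is not a local minimum, take $p'\in\Gi$ arbitrarily close to $p$ with
$\F(p')<w$. Then $\iota(p'_N)$ is close to $p$, and
$W(\iota(p'_N))=G(p'_N)\le\F(p')<w$. By theorem \ref{main}, its trajectory
converges to a KKT point of free energy less than $w$. Such points lie outside a
fixed neighbourhood of $p$, so $p$ is unstable.

(ii) A strict local minimum is an isolated equilibrium, because nearby equilibria
have free energy $w$. It attracts a neighbourhood by (i) and theorem \ref{main}.
A non-strict local minimum is a limit of other local minima, which are
stationary.

(iii) The regions of $O$ only contribute the eigenvalue $-1$, so we omit their
coordinates. Let $A$ be the linearised vector field at $p$. Both $W$ and $\Dis$
are critical at $p$. Their Hessians satisfy
\[
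A^\top W''+W''A\le-\tfrac12\,\Dis'',
\]
by expanding theorem \ref{lyapunov} to second order.

The form $\Dis''$ is positive semi-definite. A vector in its kernel satisfies the
linearised equations $q_{\al|\be}=\bq_\be$ for $\al\in P_\be$ and $q_\be=\bq_\be$
for $\be\in N$. It therefore comes from a vector $\xi$ tangent to $\Gamma$. The
right side of \eqref{dF} does not depend on $q\in\B$, and $\xi$ is also tangent
to $\B$. So $\sum_\al c_\al\br{\xi'_\al}{\xi_\al/p_\al}=0$ for every $\xi'$
tangent to $\Gamma$. This says that $\xi$ is in the kernel of $\F''$, whence
$\xi=0$.

Thus $A^\top W''+W''A$ is negative definite. By the inertia theorem \cite{OS}, $A$
has no imaginary eigenvalue, and its number of eigenvalues with positive real
part is the negative index of $W''$.

The tangent space of $\B$ is the direct sum of the image of $d\iota$ and of the
tangent space to the fibre $\{q_N=p_N\}$. The form $\Theta''$ has the first
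summand as its kernel and is positive definite on the second, while $G$ depends
on $q_N$ only. So $W''$ and $G''$ have the same negative index. Finally, consider
the Hessian of the bracket in \eqref{G} as a function of $p$ and of normalised
$y$. Both of its diagonal blocks are positive definite, and its two Schur
complements are $G''$ and $\F''$. These have the same negative index.
\end{proof}

\begin{cor}
Let $X$ be steep. For Lebesgue-almost every $u(0)\in A_0$, the beliefs converge
exponentially fast to a positive, strict local minimum of the free energy of
$[u(0)]$.
\end{cor}

\begin{proof}
Equilibria are the points of $\Gi$ at which the differential of
$\sum c_\al S(p_\al)$ equals the linear form $\br{\cdot}{h}$ on the tangent space
of $\Gamma$. Every linear form is obtained from some $h$. By Sard's theorem, for
almost every class $[h]$ all equilibria are non-degenerate, and so there are at
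most countably many. Every trajectory converges to one of them. Those of positive
index have stable manifolds of measure zero. We conclude by Fubini's theorem.
\end{proof}

\subsection{A System without Equilibrium}

The next theorem shows that $\Gamma$ cannot be replaced by $\Gi$ in theorem
\ref{main}, whatever the flux.\footnote{In particular, the existence of a fixed
point stated in \cite[\S5.1.2]{thesis} does not hold for all hypergraphs. It does
hold for steep ones, by theorem \ref{main}.}

\begin{thm}\label{none}
Let $X$ consist of the proper subsets of $\{1,2,3,4\}$, with $E_i=\{\pm1\}$ and
$H=w\sum_{i<j}(1-x_ix_j)$. For all sufficiently large $w$, the free energy has no
critical point in $\Gi$.
\end{thm}

\begin{proof}
Triangles, edges and vertices have $c_\al=1,-1,1$ respectively. Suppose that $p$
is an equilibrium. By \eqref{key}, $L(p)=\F(p)$, so that
\begin{equation}\label{product}
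\frac{\prod p_{ijk}\ \prod p_i}{\prod p_{ij}}=e^{\F(p)-H}.
\end{equation}

\emph{Step 1: the beliefs are ferromagnetic.} Expand logarithms as multilinear
polynomials in the spins. By \eqref{product}, $\ln p_{ijk}$ has no cubic term. Let
$\kappa_{ij}^k$ and $\kappa_{ij}$ be the coefficients of $x_ix_j$ in $\ln p_{ijk}$
and in $\ln p_{ij}$. Summing over $x_k$ gives $\kappa_{ij}=\kappa_{ij}^k+g_{ij}^k$,
where for some real $b$
\[
g_{ij}^k=\frac14\int_{-\kappa_{ik}^j}^{\kappa_{ik}^j}
\int_{-\kappa_{jk}^i}^{\kappa_{jk}^i}\frac{ds\,dt}{\cosh^2(s+t+b)} .
\]
This number has the sign of $\kappa_{ik}^j\kappa_{jk}^i$, and its absolute value
is at most $\min(|\kappa_{ik}^j|,|\kappa_{jk}^i|)$. With $l$ the fourth index,
\eqref{product} gives $\kappa_{ij}^k+\kappa_{ij}^l-\kappa_{ij}=w$, that is,
$\kappa_{ij}^l=w+g_{ij}^k$.

Let $\kappa$ be the least of the $\kappa_{ij}^k$. If $\kappa<0$, then every
$g_{ij}^k\ge\kappa$, so $\kappa\ge w+\kappa$, which is absurd. So every
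$g_{ij}^k\ge0$, and every $\kappa_{ij}\ge w$.

\emph{Step 2: the beliefs are not polarised.} For $s=\pm1$, let
$a_\al^s=p_\al(s,\dots,s)$. Let $\varepsilon=\sum_{i<j}p_{ij}(x_i\neq x_j)>0$. By
consistency, $|a_\al^s-a_1^s|\le2\varepsilon$. Step 1 says that
$p_{ij}(+,-)\,p_{ij}(-,+)\le e^{-4w}a_{ij}^+a_{ij}^-$. Expanding $a_i^sa_j^s$ then
gives
\[
\frac{a_i^sa_j^s}{a_{ij}^s}\le1-(1-e^{-4w})\,a_{ij}^{-s}\le1 .
\]
Evaluate \eqref{product} at $(s,s,s,s)$, and bound the triangles $123$, $134$,
$124$, $234$ by their edges $13$, $14$, $24$, $23$. Since
$\F(p)\ge2w\varepsilon-16\ln2$, we get
\[
2^{-16}e^{2w\varepsilon}\le
\frac{a_1^sa_2^s}{a_{12}^s}\cdot\frac{a_3^sa_4^s}{a_{34}^s}
\le1-(1-e^{-4w})\,a_{12}^{-s}.
\]
As $w\to\infty$, this forces $\varepsilon\to0$ and
$a_{12}^\pm\le1-2^{-16}+o(1)$, uniformly in $p$. But
$a_{12}^++a_{12}^-\ge1-\varepsilon$. So for large $w$, every $a_\al^s$ is at least
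$2^{-17}$.

\emph{Step 3: a direction of non-zero slope.} Let $v\in\Gamma$ give mass $a_1^s$
to the constant configuration $s$ in each region. Criticality gives
\[
0=d\F(p)(p-v)=2w\varepsilon+\sum_\al c_\al\br{p_\al-v_\al}{\ln p_\al}.
\]
By step 2, the constant configurations contribute at least $-C\varepsilon$ to the
sum, with $C$ an absolute constant. A non-constant configuration of a triangle is
non-constant on exactly two of its edges, and each edge lies in two triangles. So
the non-constant configurations contribute
\[
\frac12\sum_{i<j}\ \sum_{k\neq i,j}\ \sum_{x\,:\,x_i\neq x_j}
p_{ijk}(x)\ln\frac{p_{ijk}(x)}{p_{ij}(x_i,x_j)}\ \ge\ -\varepsilon\ln2 .
\]
Hence $2w\le C+\ln2$, which fails for large $w$.
\end{proof}

\subsection{The Canonical Flux}

In this last subsection, sums run over all of $X$. Writing $q=e^{-U}$ without
normalisation, the canonical diffusion of \cite[\S5.3.2]{thesis} is
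\begin{equation}\label{canonical}
\dot U_\al=-\sum_{\om\in X}c_\om\,\ell_{\om,\,\om\cap\al},
\qquad\text{where}\quad \ell_{\om,\be}=\ln\frac{q_{\om|\be}}{q_\be}.
\end{equation}
Faithfulness means that all its stationary states are consistent.

\begin{thm}\label{unfaithful}
Let $X$ consist of the subsets with at most three elements of a set of seven
binary variables. Then \eqref{canonical} has inconsistent stationary states, and
they accumulate at a consistent state.\footnote{So the local faithfulness stated
in \cite[\S5.3.2]{thesis} fails as well. Its proof identifies conditioning a
function of $x_\om$ on $x_\al$ with conditioning it on $x_{\om\cap\al}$, which
requires a conditional independence.}
\end{thm}

\begin{proof}
Triangles have $c_\al=1$ and edges have $c_\al=-4$. For $r>0$ close to $1$, put
\[
\varrho=\frac{2(r+r^2+r^3)}{1+r+r^2+r^3+r^4}-1,\qquad a(+)=r^4,\qquad a(-)=1 .
\]
The number $\varrho$ is close to $1/5$, hence positive. Let $q_{ijk}$ be the
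probability proportional to $\varrho$ on the two constant configurations and to
$1$ on the others. Its pair marginal $\chi$ is proportional to $\varrho+1$ on the
diagonal and to $2$ off it. Its single marginals are uniform. Define probabilities
\[
q_{ij}\propto\frac{\chi(x_i,x_j)}{a(x_i)\,a(x_j)},\qquad
q_i\propto\frac1{a(x_i)^2},\qquad q_\varnothing=1 .
\]
The choice of $\varrho$ gives $(\varrho+1)(r^5-1)=2(r^4-r)$. This is equivalent to
\[
\frac{(\varrho+1)r^{-4}+2}{2r^{-4}+\varrho+1}=r,
\qquad\text{that is,}\qquad
\sum_{x_j}\frac{\chi(x_i,x_j)}{a(x_j)}\ \propto\ a(x_i)^{1/4}.
\]
With $b_i=\ln a(x_i)$, we therefore have modulo constants
\[
\ell_{ijk,\,ij}=b_i+b_j,\qquad \ell_{ijk,\,i}=2b_i,\qquad
\ell_{ij,\,i}=\tfrac54\,b_i .
\]
Fix $i\in\al$. The coefficient of $b_i$ in the sum \eqref{canonical} comes from
three kinds of regions $\om$: triangles meeting $\al$ in an edge through $i$,
triangles meeting $\al$ in $\{i\}$, and edges meeting $\al$ in $\{i\}$. It equals
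\[
\begin{array}{ll}
0+15\cdot2-4\cdot6\cdot\frac54=0&\text{if $\al$ is a vertex,}\\[3pt]
5+10\cdot2-4\cdot5\cdot\frac54=0&\text{if $\al$ is an edge,}\\[3pt]
8+6\cdot2-4\cdot4\cdot\frac54=0&\text{if $\al$ is a triangle.}
\end{array}
\]
So at $U=-\ln q$, each $\dot U_\al$ is a constant $\xi_\al$. Conservation of energy
gives $\sum_\al c_\al\xi_\al=0$.

Every field satisfies $\sum_\om c_\om\xi_{\om\cap\al}=\xi_\al$, as one sees by
writing $\xi=\zeta\mu\xi$. Replacing $U$ by $U+\xi$ therefore adds
$\sum_\om c_\om\xi_\om-\xi_\al=-\xi_\al$ to $\dot U_\al$. The state $U+\xi$ is thus
exactly stationary, and it depends continuously on $r$.

For $r=1$ it is consistent. For $r\ne1$ it is not consistent, even up to scaling,
because $q_{ijk|i}$ is uniform and $q_i$ is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} {\sc P.-A. Absil and K. Kurdyka}, {\em On the stable equilibrium
points of gradient systems}, Systems Control Lett., 55 (2006), pp.~573--577.

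\bibitem{AHM} {\sc R. Andreani, G. Haeser and J.~M. Mart\'inez}, {\em On
sequential optimality conditions for smooth constrained optimization},
Optimization, 60 (2011), pp.~627--641.

\bibitem{CFS} {\sc H. Chen, J. Fan and A.~M.-C. So}, {\em A unified framework for
iterate convergence of Bregman proximal methods}, arXiv:2608.05536, 2026.

\bibitem{CZXL} {\sc Z. Chen, Y. Zhou, T. Xu and Y. Liang}, {\em Proximal gradient
descent-ascent: variable convergence under K\L{} geometry}, arXiv:2102.04653,
2021.

\bibitem{Doan} {\sc T.~T. Doan}, {\em Convergence rates of two-time-scale gradient
descent-ascent dynamics for solving nonconvex min-max problems},
arXiv:2112.09579, 2021.

\bibitem{Fischer} {\sc A. Fischer}, {\em A special Newton-type optimization
method}, Optimization, 24 (1992), pp.~269--284.

\bibitem{HS} {\sc T. Hazan and A. Shashua}, {\em Convergent message-passing
algorithms for inference over general graphs with convex free energies}, in UAI,
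2008. arXiv:1206.3262.

\bibitem{Heskes} {\sc T. Heskes}, {\em Stable fixed points of loopy belief
propagation are minima of the Bethe free energy}, in Advances in Neural
Information Processing Systems, 2003, pp.~359--366.

\bibitem{HAK} {\sc T. Heskes, K. Albers and B. Kappen}, {\em Approximate inference
and constrained optimization}, in UAI, 2003. arXiv:1212.2480.

\bibitem{KTT} {\sc Y. Khoo, T. Tang and K.-C. Toh}, {\em A Bregman ADMM for Bethe
variational problem}, arXiv:2502.04613, 2025.

\bibitem{Kikuchi} {\sc R. Kikuchi}, {\em A theory of cooperative phenomena}, Phys.
Rev., 81 (1951), pp.~988--1003.

\bibitem{Kurdyka} {\sc K. Kurdyka}, {\em On gradients of functions definable in
o-minimal structures}, Ann. Inst. Fourier, 48 (1998), pp.~769--783.

\bibitem{LJJ} {\sc T. Lin, C. Jin and M.~I. Jordan}, {\em On gradient descent
ascent for nonconvex-concave minimax problems}, arXiv:1906.00331, 2019.

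\bibitem{OS} {\sc A. Ostrowski and H. Schneider}, {\em Some theorems on the
inertia of general matrices}, J. Math. Anal. Appl., 4 (1962), pp.~72--84.

\bibitem{thesis} {\sc O. Peltre}, {\em Message-Passing Algorithms and Homology},
PhD thesis, 2020. arXiv:2009.11631.

\bibitem{gsi21} {\sc O. Peltre}, {\em Belief propagation as diffusion},
arXiv:2107.12230, 2021.

\bibitem{Shin} {\sc J. Shin}, {\em The complexity of approximating a Bethe
equilibrium}, IEEE Trans. Inform. Theory, 60 (2014), pp.~3959--3969.

\bibitem{WF} {\sc Y. Watanabe and K. Fukumizu}, {\em Graph zeta function in the
Bethe free energy and loopy belief propagation}, arXiv:1002.3307, 2010.

\bibitem{Weed} {\sc J. Weed}, {\em An explicit analysis of the entropic penalty in
linear programming}, in COLT, 2018.

\bibitem{WT} {\sc M. Welling and Y.~W. Teh}, {\em Belief optimization for binary
networks: a stable alternative to loopy belief propagation}, in UAI, 2001.
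arXiv:1301.2317.

\bibitem{Wilkie} {\sc A.~J. Wilkie}, {\em Model completeness results for
expansions of the ordered field of real numbers by restricted Pfaffian functions
and the exponential function}, J. Amer. Math. Soc., 9 (1996), pp.~1051--1094.

\bibitem{YFW} {\sc J.~S. Yedidia, W.~T. Freeman and Y. Weiss}, {\em Constructing
free-energy approximations and generalized belief propagation algorithms}, IEEE
Trans. Inform. Theory, 51 (2005), pp.~2282--2312.

\bibitem{Yuille} {\sc A.~L. Yuille}, {\em CCCP algorithms to minimize the Bethe and
Kikuchi free energies: convergent alternatives to belief propagation}, Neural
Comput., 14 (2002), pp.~1691--1722.

\end{thebibliography}

\end{document}
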